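\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,mathrsfs,a4wide}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Kc}{\mathcal{K}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Cs}{\mathscr{C}}
\newcommand{\Ds}{\mathscr{D}}
\newcommand{\Ss}{\mathscr{S}}
\newcommand{\Us}{\mathscr{U}}
\newcommand{\Ws}{\mathscr{W}}
\newcommand{\Xs}{\mathscr{X}}
\newcommand{\Ys}{\mathscr{Y}}
\newcommand{\Zs}{\mathscr{Z}}
\newcommand{\bCoh}{\mathbf{Coh}}
\newcommand{\bRib}{\mathbf{Rib}}
\newcommand{\bHiggs}{\mathbf{Higgs}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\COHA}{\mathbf{AHA}_{\mathsf{Higgs}(X)}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Ext}{\mathsf{Ext}}
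\newcommand{\Tor}{\mathsf{Tor}}
\newcommand{\Spec}{\mathsf{Spec}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\gr}{\mathsf{gr}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sY}{\mathsf{Y}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\gf}{\mathfrak{g}}
\newcommand{\nf}{\mathfrak{n}}
\newcommand{\pfr}{\mathfrak{p}}
\newcommand{\ual}{\underline{\alpha}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Cohomological Hall algebra of Higgs sheaves via a ribbon}
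\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sala and Schiffmann constructed an associative product on the homology of the stack of Higgs sheaves on a smooth projective curve $X$, for every free oriented Borel-Moore homology theory. We give a short global proof of their theorem. The Higgs stack is the fibre product of two copies of the stack of coherent sheaves on $X$ over a smooth stack of sheaves on a ribbon. The product is then given by one formula involving no choices, and it is associative because classical Gysin pullbacks are functorial. No gluing of local products, obstruction theory or derived geometry is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our purpose is to give a simpler construction of the \emph{cohomological Hall algebra} of Higgs sheaves on a smooth projective curve $X$ over a field $k$.

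A Higgs sheaf is a coherent sheaf $\Fc$ with a morphism $\theta\colon\Fc\to\Fc\otimes\omega_X$. Write $\bHiggs_\alpha$ for the stack of Higgs sheaves of class $\alpha=(\text{rank},\text{degree})$. Short exact sequences give a correspondence
\[
\bHiggs_\alpha\times\bHiggs_\beta\xleftarrow{\ q\ }\bHiggs_{\alpha,\beta}\xrightarrow{\ p\ }\bHiggs_{\alpha+\beta}\ ,
\]
along which one wants to pull and push homology classes. The morphism $p$ is projective. The difficulty is that $q$ is in general neither flat nor a local complete intersection (l.c.i.).

For quivers, Schiffmann and Vasserot \cite{SV} dealt with this by embedding the correspondence in a conormal bundle; see \cite{YZ} for general homology theories. Minets \cite{Mi} applied their method to torsion Higgs sheaves. In positive rank it applies only on open substacks covered by Quot schemes, where it yields maps $m_{\alpha,\beta}^{\Lc,\Lc'}$ depending on two line bundles. Sala and Schiffmann glued these maps and obtained the following result, the main theorem of \cite[Section~3.4]{SS}.

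\begin{theorem}[Theorem \ref{thm:main}, Proposition \ref{prop:compare}]\label{thm:intro}
Let $X$ be an irreducible smooth projective curve over $k$, and let $A$ be Borel-Moore homology or any free oriented Borel-Moore homology theory. Then
\[
\COHA=\bigoplus_\alpha A(\bHiggs_\alpha)
\]
is canonically a graded associative algebra, whose multiplication restricts to the maps $m_{\alpha,\beta}^{\Lc,\Lc'}$.
\end{theorem}

Later constructions are global and cover more categories, but they use more machinery. Kapranov and Vasserot \cite{KV} define a virtual pullback from a three-term complex, and prove associativity with Maurer-Cartan stacks of dg-Lie algebras. Davison, Hennecart and Schlegel Mejia \cite{DHS} work with compatible global presentations of such complexes. Porta and Sala \cite{PS} use derived moduli stacks, to which Khan's intersection theory \cite{Kh} applies.

We use instead the \emph{ribbon} $R=\Spec_X(\Oc_X\oplus\omega_X)$, where $\omega_X$ has square zero. Let $\bCoh$ be the stack of coherent sheaves on $X$, and $\bRib$ the stack of coherent sheaves on $R$ of local projective dimension at most one. Pullback along $R\to X$ maps $\bCoh$ to $\bRib$, and
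\begin{equation}\label{eq:key}
\bHiggs\simeq\bCoh\times_{\bRib}\bCoh\ .
\end{equation}
The same holds for stacks of flags. Since $X$ and $R$ are curves, $\bCoh$ and $\bRib$ are smooth, and so are their versions $q_{\bCoh}$ and $q_{\bRib}$ of the morphism $q$. Hence the relative diagonal $\Delta$ of $q_{\bRib}$ is a morphism between smooth stacks, and we can set
\[
x*y=p_*\,\Delta^!\,(q_{\bCoh}\times q_{\bCoh})^!\,(x\times y)\ .
\]
Associativity comes down to the fact that the diagonal of a composite is built from the diagonals of its factors.

Several ingredients are borrowed. Viewing a Higgs field as an automorphism over a first-order thickening is Simpson's variant \cite{Si} of Grothendieck's description of connections. In derived language, \eqref{eq:key} reflects the well-known description of a cotangent stack as the self-intersection of the zero section of the $1$-shifted cotangent stack (for which see \cite{Ca}). A smooth pullback followed by a refined Gysin map also appears in \cite{KV}, and the passage through three-step flags is the usual argument for Hall algebras. Our definition of $A$ for stacks is that of Kiem and Park \cite{KP}. What I have not found elsewhere is the use of the ordinary smooth stacks $\bRib$, with their own Hall correspondences, to construct the product.

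One point in \cite{SS} calls for care. A footnote in its introduction, and a remark after the main theorem, restrict the product to a subgroup $A^0\subset A$ of classes with admissible support. With the definition given there, $A^0$ is not closed under multiplication in general (Proposition~\ref{prop:support}). Theorem~\ref{thm:intro} is therefore stated for the full groups, as is the theorem of \cite[Section~3.4]{SS}. We do not discuss the torsion-freeness and generation results of that paper.

Section~\ref{sec:stacks} establishes the smoothness statements and \eqref{eq:key}. Section~\ref{sec:coha} constructs the algebra. The last two sections are not used in the construction: Section~\ref{sec:compare} identifies the product with that of \cite{SS}, and Section~\ref{sec:support} concerns $A^0$.

\section{Stacks of sheaves on a curve and on its ribbon}\label{sec:stacks}

In this section we express the Higgs stacks in terms of smooth stacks. All stacks are ordinary algebraic stacks, locally of finite type over $k$. Smooth morphisms are understood to have constant relative dimension.

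\subsection{The curve and the ribbon}

Put $\omega=\omega_X$, and abbreviate $\Fc\otimes\omega$ to $\Fc\omega$. The letters $\alpha,\beta,\gamma$ denote classes of coherent sheaves on $X$. If $\Ec,\Gc$ have classes $\alpha,\beta$, we write $\langle\alpha,\beta\rangle=\chi(\Ec,\Gc)$. By Serre duality, $\chi(\Ec,\Gc\omega)=-\langle\beta,\alpha\rangle$.

The ribbon $R$ is a projective curve containing $X$ as the closed subscheme with ideal $\omega$. The projection $\pi\colon R\to X$ is finite and flat, and $\pi^*\Fc=\Fc\oplus\Fc\omega$ as an $\Oc_X$-module.

Let $C$ be $X$ or $R$, with an ample line bundle $\Oc(1)$ coming from $X$. Call a coherent sheaf on $C$ \emph{perfect} if its stalks have projective dimension at most one. Every sheaf on $X$ is perfect, and perfect sheaves are stable under $\pi^*$ and under extensions.

Let $\Ec$ be a flat family of coherent sheaves on $C$ over an affine scheme $S$ of finite type. For every large $n$ there is an exact sequence of flat families
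\begin{equation}\label{eq:res}
0\to\Kc\to\Pc\to\Ec\to0\ ,\qquad \Pc=\Oc(-n)^{\oplus N}\ .
\end{equation}
A fibre $\Ec_s$ is perfect if and only if $\Kc_s$ is locally free, which is an open condition on $s$. Suppose that all fibres are perfect, so that $\Kc$ is locally free. An injection of finite free modules over an Artinian local ring splits. Hence
\begin{equation}\label{eq:split}
\Kc_s\to\Pc_s\ \text{ is generically split injective, for every } s\in S\ .
\end{equation}

Let $C=R$. By \eqref{eq:split}, the map $\Kc|_X\to\Pc|_X$ is injective on each fibre, so it is injective with $S$-flat cokernel. Thus $\Ec|_X$ is a flat family and $\Tor_1^{R}(\Ec,\Oc_X)=0$. Consequently restriction to $X$ is exact on perfect families, and there is an exact sequence
\begin{equation}\label{eq:layers}
0\to(\Ec|_X)\omega\to\Ec\to\Ec|_X\to0\ .
\end{equation}
We define the \emph{class} of $\Ec$ to be that of $\Ec|_X$. It is locally constant and additive, and it determines the Hilbert polynomial.

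\subsection{Stacks of flags}

Let $\bCoh_\alpha$, $\bRib_\alpha$ and $\bHiggs_\alpha$ be the stacks of sheaves on $X$, of perfect sheaves on $R$, and of Higgs sheaves on $X$, all of class $\alpha$. Let $\bM$ be one of these three symbols. For $\ual=(\alpha_1,\dots,\alpha_n)$, let $\bM_{\ual}$ be the stack of flags
\[
\Fc=\Fc_0\supset\Fc_1\supset\dots\supset\Fc_n=0\ ,\qquad \Fc_{i-1}/\Fc_i\in\bM_{\alpha_i}\ .
\]
Taking graded pieces and forgetting the flag define morphisms
\[
q\colon\bM_{\ual}\to\bM_{\alpha_1}\times\dots\times\bM_{\alpha_n}\ ,\qquad p\colon\bM_{\ual}\to\bM_{\alpha_1+\dots+\alpha_n}\ .
\]
For $n=2$, the morphism $p$ is a relative Quot scheme if $\bM=\bCoh$, is open in one if $\bM=\bRib$, and is closed in one if $\bM=\bHiggs$. So it is always quasi-projective, and it is projective for Higgs sheaves.

Subobjects of $\Fc/\Fc_2$ correspond to subobjects of $\Fc$ containing $\Fc_2$. Hence the square
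\begin{equation}\label{eq:square}
\begin{CD}
\bM_{\alpha,\beta,\gamma} @>{p'}>> \bM_{\alpha+\beta,\gamma}\\
@V{q'}VV @VV{q}V\\
\bM_{\alpha,\beta}\times\bM_\gamma @>{p\times\id}>> \bM_{\alpha+\beta}\times\bM_\gamma
\end{CD}
\end{equation}
is cartesian. So is the analogous square over $\bM_\alpha\times\bM_{\beta+\gamma}$.

For $\bCoh$ the next lemma is standard, see \cite[Section~3.1]{GHS}. The point is that it also holds on $R$.

\begin{lemma}\label{lem:smooth}
For $\bM=\bCoh$ and for $\bM=\bRib$, the stack $\bM_\alpha$ and the morphism $q\colon\bM_{\alpha,\beta}\to\bM_\alpha\times\bM_\beta$ are smooth. The relative dimension of $q$ is $-\langle\alpha,\beta\rangle$ in the first case and $-\langle\alpha,\beta\rangle+\langle\beta,\alpha\rangle$ in the second.
\end{lemma}

\begin{proof}
Let $\Ec\in\bM_\alpha(S)$ and $\Gc\in\bM_\beta(S)$, with $S$ affine of finite type. Choose \eqref{eq:res} so that $H^1(\Pc_s^\vee\otimes\Gc_s)=0$ for all $s$. By \eqref{eq:split}, the cokernel of $\Pc_s^\vee\otimes\Gc_s\to\Kc_s^\vee\otimes\Gc_s$ has finite support. Since $C$ is a curve, $H^1(\Kc_s^\vee\otimes\Gc_s)=0$ as well. Therefore $V^0=\Hom(\Pc,\Gc)$ and $V^1=\Hom(\Kc,\Gc)$ are vector bundles on $S$ whose formation commutes with base change.

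By pushout, a point of $V^1$ is the same as an extension of $\Ec$ by $\Gc$ together with a lift of $\Pc\to\Ec$ to the middle term. For a given extension, these lifts form a $V^0$-torsor. So the base change of $q$ to $S$ is $[V^1/V^0]$. This is smooth over $S$, of relative dimension $\chi(\Kc_s^\vee\otimes\Gc_s)-\chi(\Pc_s^\vee\otimes\Gc_s)=-\chi(\Ec_s,\Gc_s)$. On $R$, applying \eqref{eq:layers} to $\Gc_s$ gives $\chi(\Ec_s,\Gc_s)=\langle\alpha,\beta\rangle-\langle\beta,\alpha\rangle$.

Taking $\Gc=\Ec$, we get $\Ext^2(\Ec_s,\Ec_s)=H^1(\Kc_s^\vee\otimes\Ec_s)=0$. So deformations are unobstructed, and $\bM_\alpha$ is smooth of dimension $-\chi(\Ec_s,\Ec_s)$.
\end{proof}

By \eqref{eq:square}, the morphism $q'$ and the stack $\bM_{\alpha,\beta,\gamma}$ are then smooth in both cases.

\subsection{Stacks of Higgs sheaves}

The functor $\pi^*$ is exact. It defines morphisms $\bCoh_{\ual}\to\bRib_{\ual}$ which commute with $p$, $q$, $p'$ and $q'$.

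\begin{proposition}\label{prop:fibre}
There are canonical isomorphisms $\bHiggs_{\ual}\simeq\bCoh_{\ual}\times_{\bRib_{\ual}}\bCoh_{\ual}$, compatible with $p$, $q$, $p'$ and $q'$.
\end{proposition}

\begin{proof}
Over any base, a point of the fibre product consists of two flags $\Fc_\bullet,\Fc'_\bullet$ and an isomorphism of flags $\pi^*\Fc_\bullet\to\pi^*\Fc'_\bullet$. Use its restriction to $X$ to identify $\Fc'_\bullet$ with $\Fc_\bullet$. What remains is an automorphism of $\pi^*\Fc$ which is the identity on $X$ and preserves each $\pi^*\Fc_i$. By adjunction, the endomorphisms of $\pi^*\Fc$ which are the identity on $X$ are the maps $1+\theta$ with $\theta\colon\Fc\to\Fc\omega$. Such a map has inverse $1-\theta$. It preserves $\pi^*\Fc_i$ exactly when $\theta(\Fc_i)\subset\Fc_i\omega$. The construction commutes with passing to subquotients of the flag.
\end{proof}

\section{Definition of the cohomological Hall algebra}\label{sec:coha}

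We first recall the formalism of Gysin pullbacks, and then apply it to the fibre products above.

\subsection{Borel-Moore homology theories}

On quasi-projective schemes, $A$ has functorial pushforwards along projective morphisms, and an associative external product which commutes with them. For an l.c.i.\ morphism $f\colon S'\to S$ and any $Y\to S$, it has a refined pullback $f^!\colon A(Y)\to A(Y\times_SS')$, written $f^*$ when $Y=S$. This map raises degrees by the relative dimension of $f$. (All degree shifts are doubled for ordinary Borel-Moore homology.) The following rules hold.
\begin{enumerate}
\item[(G1)] $(fg)^!=g^!f^!$ and $\id^!=\id$.
\item[(G2)] $f_1^!=f^!$ if $f_1$ is a Tor-independent base change of $f$. If $f$ is smooth, $f^!$ is the pullback along $Y\times_SS'\to Y$.
\item[(G3)] $f^!$ commutes with projective pushforwards and with smooth pullbacks.
\item[(G4)] $f^!(x\times y)=f^!x\times y$, and likewise in the second variable.
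\end{enumerate}
Moreover $A$ is homotopy invariant: pullback to a torsor under a vector bundle is bijective. See \cite[Chapter~6]{Fu} for Chow groups, \cite[Section~6.6]{LM} for algebraic cobordism and hence for free theories, and \cite[Chapter~19]{Fu} and \cite{De} for Borel-Moore homology. The rules are collected in \cite[Section~2.2]{GK}.

We pass to stacks as in \cite{KP}. A \emph{chart} of a stack $\Xs$ is a smooth morphism $T\to\Xs$ from a quasi-projective scheme. Call $\Xs$ \emph{good} if its diagonal is affine and every morphism from a quasi-projective scheme to $\Xs$ factors through a chart.

The stack $B\GL_n$ is good, because a vector bundle on a quasi-projective scheme is globally generated after a twist, and so is pulled back from the product of a Grassmannian and a projective space. Goodness is inherited by fibre products, by stacks quasi-projective over a good stack, and by increasing unions of open substacks. Now $\bCoh_\alpha$ and $\bRib_\alpha$ are increasing unions of stacks $[Q/\GL_n]$, with $Q$ open in a Quot scheme and the action linearized. Hence all the stacks of Section~\ref{sec:stacks} are good.

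Let $\Xs$ be good. A morphism of charts $u\colon T'\to T$ over $\Xs$ is l.c.i., as it factors through its graph in $T'\times_\Xs T$. Define $A_d(\Xs)$ to be the group of families
\[
x=(x_T)\ ,\qquad x_T\in A_{d+\dim(T/\Xs)}(T)\ ,\qquad u^*x_T=x_{T'}\ \text{ for all }u\ ,
\]
and put $A(\Xs)=\bigoplus_dA_d(\Xs)$. Call a base change of a morphism between smooth stacks \emph{transverse} if it is again a morphism between smooth stacks, of the same relative dimension.

\begin{lemma}\label{lem:formal}
On good stacks, $A$ has projective pushforwards, smooth pullbacks, external products, and a refined pullback $f^!$ for every morphism $f$ between smooth good stacks. They obey the rules above, with transverse base changes in \textup{(G2)}.
\end{lemma}

\begin{proof}
Call a family of charts $T_i$ cofinal if every chart maps to one of them. Classes $x_i\in A(T_i)$ on such a family which agree on all $T_i\times_\Xs T_j$ extend uniquely to an element of $A(\Xs)$. Indeed, put $x_T=u^*x_i$ for any $u\colon T\to T_i$; two choices of $u$ define a map to $T_i\times_\Xs T_j$. So for $p\colon\Xs\to\Ys$ projective and $h$ smooth we may define
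\[
(p_*x)_T=p_*(x_{T\times_\Ys\Xs})\ ,\qquad(h^*x)_T=x_T\ ,\qquad(x\times y)_{T\times T'}=x_T\times y_{T'}\ .
\]

Now let $f\colon\Ss'\to\Ss$ be a morphism of smooth good stacks, let $\Ys\to\Ss$ with $\Ys$ good, and let $x\in A(\Ys)$. Consider triples $(T,U,U')$, where $T$ is a chart of $\Ys$ with a lift to a chart $U$ of $\Ss$, and $U'$ is a chart of $U\times_\Ss\Ss'$. The schemes $T\times_UU'$ form a cofinal family of charts of $\Ys\times_\Ss\Ss'$. The morphism $U'\to U$ of smooth schemes is l.c.i., and we put
\[
(f^!x)_{T\times_UU'}=(U'\to U)^!\,x_T\ .
\]
The fibre product of the charts given by two triples is the chart given by
\[
(T_{12},U_{12},U'_{12})=(T_1\times_\Ys T_2,\ U_1\times_\Ss U_2,\ U'_1\times_{\Ss'}U'_2)\ .
\]
The morphisms $T_{12}\to T_i$, $U_{12}\to U_i$ and $U'_{12}\to U'_i\times_{U_i}U_{12}$ are smooth. By (G1)--(G3), the classes of both triples pull back to the class of this third one. So $f^!x$ is well defined.

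Each rule can be checked on a cofinal family, where it becomes the rule for schemes. For (G1), with $g\colon\Ss''\to\Ss'$, add a chart $U''$ of $U'\times_{\Ss'}\Ss''$. For (G2), with a base change along $\Ss_1\to\Ss$, take $T\to U_1\to U$ with $U_1$ a chart of $\Ss_1$, and set $U'_1=U_1\times_UU'$; a transverse square of smooth schemes is Tor-independent. If $f$ is smooth, so is $U'\to U$. For (G3) and (G4), keep $U,U'$ and vary $T$.
\end{proof}

\begin{remark}
These are the groups of \cite[Section~3.1]{SS}, which are limits of equivariant groups \cite{HM} over open substacks $\Us=[Q/\GL_n]$. In characteristic zero this is in \cite{KP}; here is the argument in general. Each chart lands in some $\Us$, so it suffices to treat $\Us$. The equivariant group is the limit of the groups $A(T_N)$, where the chart $T_N$ parametrizes points of $\Us$ with $N$ generating sections of the tautological bundle. By Jouanolou's trick every chart carries an affine torsor under a vector bundle, so affine charts suffice to compute $A(\Us)$. An affine chart maps to some $T_N$. Two such maps $u,v$ give the same class, since $(u,0)$ and $(v,0)$ are both linearly homotopic to $(0,v)$ in $T_{2N}$. Hence the two limits agree. So do the operations, which are computed on the $T_N$.
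\end{remark}

\subsection{Pullbacks between fibre products}

For a morphism $e\colon\Cs\to\Ds$ of smooth good stacks, put $H(e)=\Cs\times_\Ds\Cs$. If $e'\colon\Cs'\to\Ds'$ is another one, a \emph{morphism} $f\colon e'\to e$ is a $2$-commutative square with sides $f_\Cs\colon\Cs'\to\Cs$ and $f_\Ds\colon\Ds'\to\Ds$. Call $f$ \emph{smooth} if $f_\Cs$ and $f_\Ds$ are smooth. The induced morphism $H(e')\to H(e)$ factors as
\[
\Cs'\times_{\Ds'}\Cs'\longrightarrow\Cs'\times_\Ds\Cs'\longrightarrow\Cs\times_\Ds\Cs\ .
\]
These two arrows are base changes of
\[
\Delta_f\colon\Ds'\to\Ds'\times_\Ds\Ds'\qquad\text{and}\qquad\sigma_f=f_\Cs\times f_\Cs\colon\Cs'\times\Cs'\to\Cs\times\Cs\ .
\]
If $f$ is smooth, both are morphisms between smooth good stacks. For any good stack $\Ys$ over $H(e)$ we then define
\[
f^\sharp=\Delta_f^!\,\sigma_f^!\colon A(\Ys)\longrightarrow A\big(\Ys\times_{H(e)}H(e')\big)\ .
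\]

\begin{proposition}\label{prop:sharp}
Let $f\colon e'\to e$ be smooth.
\begin{enumerate}
\item[(a)] If $g\colon e''\to e'$ is smooth, then $(fg)^\sharp=g^\sharp f^\sharp$.
\item[(b)] If $f_1$ is the base change of $f$ along any morphism $e_1\to e$, then $f_1^\sharp=f^\sharp$ on stacks over $H(e_1)$.
\item[(c)] $f^\sharp$ commutes with projective pushforwards, smooth pullbacks and external products.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The diagonal $\Delta_{fg}$ is the composite
\[
\Ds''\xrightarrow{\ \Delta_g\ }\Ds''\times_{\Ds'}\Ds''\longrightarrow\Ds''\times_\Ds\Ds''\ .
\]
The second arrow is the base change of $\Delta_f$ along the smooth morphism $\Ds''\times_\Ds\Ds''\to\Ds'\times_\Ds\Ds'$. So $\Delta_{fg}^!=\Delta_g^!\Delta_f^!$ by (G1) and (G2). Since $\sigma_g$ is smooth, (G3) gives
\[
(fg)^\sharp=\Delta_g^!\,\Delta_f^!\,\sigma_g^!\,\sigma_f^!=\Delta_g^!\,\sigma_g^!\,\Delta_f^!\,\sigma_f^!=g^\sharp f^\sharp\ .
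\]

(b) Base change preserves the smoothness and the relative dimensions of $f_\Cs$ and $f_\Ds$. Hence $\sigma_{f_1}$ and $\Delta_{f_1}$ are transverse base changes of $\sigma_f$ and $\Delta_f$, and (G2) applies.

(c) This is (G3) and (G4).
\end{proof}

\subsection{Main theorem}

Let $e_{\ual}$ be the morphism $\pi^*\colon\bCoh_{\ual}\to\bRib_{\ual}$. By Proposition~\ref{prop:fibre}, $H(e_{\ual})=\bHiggs_{\ual}$. By Lemma~\ref{lem:smooth}, $q\colon e_{\alpha,\beta}\to e_\alpha\times e_\beta$ is smooth. For $x\in A(\bHiggs_\alpha)$ and $y\in A(\bHiggs_\beta)$, define
\begin{equation}\label{eq:product}
x*y=p_*\,q^\sharp(x\times y)\in A(\bHiggs_{\alpha+\beta})\ .
\end{equation}

\begin{theorem}\label{thm:main}
The product \eqref{eq:product} makes $\COHA$ a unital associative algebra. It is graded, with $A_i(\bHiggs_\alpha)$ in degree $(\alpha,\,i+\langle\alpha,\alpha\rangle)$.
\end{theorem}

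\begin{proof}
Let $z\in A(\bHiggs_\gamma)$, and write $p_3,q_3$ for the morphisms $p,q$ attached to $(\alpha,\beta,\gamma)$. The square \eqref{eq:square} is cartesian for $\bCoh$, $\bRib$ and $\bHiggs$. In particular, $q'\colon e_{\alpha,\beta,\gamma}\to e_{\alpha,\beta}\times e_\gamma$ is a base change of $q\colon e_{\alpha+\beta,\gamma}\to e_{\alpha+\beta}\times e_\gamma$. Proposition~\ref{prop:sharp} now gives
\begin{align*}
(x*y)*z&=p_*\,q^\sharp\,(p\times\id)_*\,(q\times\id)^\sharp(x\times y\times z)&&\text{by (b) and (c),}\\
&=p_*\,p'_*\,q'^{\,\sharp}\,(q\times\id)^\sharp(x\times y\times z)&&\text{by (b) and (c),}\\
&=p_{3*}\,q_3^\sharp(x\times y\times z)&&\text{by (a).}
\end{align*}
The square over $\bM_\alpha\times\bM_{\beta+\gamma}$ gives the same expression for $x*(y*z)$.

If $\alpha$ or $\beta$ is zero, then $p$ and $q$ are identities, so $1\in A(\bHiggs_0)=A(\Spec\,k)$ is a unit. By Lemma~\ref{lem:smooth}, $q^\sharp$ raises degrees by
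\[
-2\langle\alpha,\beta\rangle+\big(\langle\alpha,\beta\rangle-\langle\beta,\alpha\rangle\big)=\langle\alpha,\alpha\rangle+\langle\beta,\beta\rangle-\langle\alpha+\beta,\alpha+\beta\rangle\ .
\]
This gives the grading.
\end{proof}

\subsection{Nilpotent, semistable and equivariant Higgs sheaves}

The variants of \cite[Section~3.5]{SS} follow from the same computation.

\begin{corollary}
Formula \eqref{eq:product} defines associative products on the homology of the stacks of nilpotent Higgs sheaves, and of semistable Higgs sheaves of slope $\nu$. Pushforward from the former, and restriction of classes of slope $\nu$ to the latter, are algebra homomorphisms. All this holds equivariantly for the scaling action of $\Gm$.
\end{corollary}

\begin{proof}
Let $\Zs_\alpha\subset\bHiggs_\alpha$ be the closed or open substack in question. The stacks $q^{-1}(\Zs_\alpha\times\Zs_\beta)$ and $p^{-1}(\Zs_{\alpha+\beta})$ have the same points, and $A$ is unchanged on passing to reduced structures. So \eqref{eq:product} and the proof of Theorem~\ref{thm:main} apply with $\Ys=\Zs_\alpha\times\Zs_\beta$. The two maps are homomorphisms by Proposition~\ref{prop:sharp}(c).

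The scaling action comes from the action of $\Gm$ on $R$ over $X$, which lifts to linearized actions on the Quot schemes. Replace every stack by its quotient by $\Gm$, and products by fibre products over $B\Gm$. Replace $x\times y$ by its pullback along the smooth morphism $\Xs\times_{B\Gm}\Ys\to\Xs\times\Ys$. The proof is then unchanged.
\end{proof}

\section{Comparison with the local products}\label{sec:compare}

In this section we check that \eqref{eq:product} is the product of Sala and Schiffmann. We use only their definitions.

\subsection{The local products}

A sheaf $\Fc$ is \emph{strongly generated} by a line bundle $\Lc$ if $\Ext^1(\Lc,\Fc)=0$ and the evaluation map $\Pc_\Fc=\Hom(\Lc,\Fc)\otimes\Lc\to\Fc$ is onto. Let $\Kc_\Fc$ be its kernel. Both $\Pc_\Fc$ and $\Kc_\Fc$ are exact functors of such $\Fc$. A superscript $>\Lc$ indicates this open condition.

Fix $\alpha,\beta$ and a line bundle $\Lc'$. Write points of $\bCoh_{\alpha,\beta}$ as $0\to\Gc\to\Fc\to\Ec\to0$. The open substack $\Cs'=p^{-1}(\bCoh_{\alpha+\beta}^{>\Lc'})$ is of finite type. Take $\Lc$ negative enough to strongly generate $\Gc,\Fc,\Ec$ at all its points, and set
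\[
\Cs=\bCoh_\alpha^{>\Lc}\times\bCoh_\beta^{>\Lc}\ ,\qquad\Ds=\bRib_\alpha\times\bRib_\beta\ ,\qquad\Ds'=\bRib_{\alpha,\beta}\ .
\]

The frame bundle $\sQ_\gamma$ of $\Hom(\Lc,-)$ over $\bCoh_\gamma^{>\Lc}$ is open in a Quot scheme. Let $\sG$ be the structure group of $\sQ_{\alpha+\beta}$, and let $\sY'\subset\sQ_{\alpha+\beta}$ be the part lying over $\bCoh_{\alpha+\beta}^{>\Lc'}$. The frames adapted to $\Hom(\Lc,\Gc)\subset\Hom(\Lc,\Fc)$ form a torsor $\sV\subset\sY'$ over $\Cs'$ under a parabolic subgroup $\sP\subset\sG$. Let $\sH$ be the Levi quotient of $\sP$. Let $\nf\subset\pfr\subset\gf$ be the Lie algebras of the unipotent radical, of $\sP$ and of $\sG$. Put
\[
\sY=\sG\times_\sP(\sQ_\alpha\times\sQ_\beta)\ ,\qquad\sW=\sG\times_\sP\sV\subset\sY\times\sY'\ .
\]
Let $\sZ$ be the conormal bundle of $\sW$, with the usual sign: it consists of pairs of covectors on $\sY$ and $\sY'$ with equal pullbacks to $\sW$. Let $\Phi\colon\sZ\to T^*\sY$ and $\Psi\colon\sZ\to T^*\sY'$ be the projections.

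Write $T^*_\sG\sY$ for the zero fibre of the moment map. There is a morphism $\iota\colon[T^*_\sG\sY/\sG]\to\bHiggs_\alpha^{>\Lc}\times\bHiggs_\beta^{>\Lc}$, a base change of $B\sP\to B\sH$, and $\iota^*$ is the induction isomorphism. The definition of \cite[Section~3.3]{SS} is
\[
m_{\alpha,\beta}^{\Lc,\Lc'}(x\otimes y)=\Psi_*\,\Phi^!\,\iota^*(x\times y)\in A(\bHiggs_{\alpha+\beta}^{>\Lc'})\ .
\]

\subsection{The comparison}

\begin{proposition}\label{prop:compare}
For $x\in A(\bHiggs_\alpha^{>\Lc})$ and $y\in A(\bHiggs_\beta^{>\Lc})$, the class $m_{\alpha,\beta}^{\Lc,\Lc'}(x\otimes y)$ is obtained by restricting $q^\sharp(x\times y)$ to $p^{-1}(\bHiggs_{\alpha+\beta}^{>\Lc'})$ and applying $p_*$. Hence the maps $m_{\alpha,\beta}^{\Lc,\Lc'}$ are compatible with all restrictions, and they glue to \eqref{eq:product}.
\end{proposition}

\begin{proof}
We shall show that $\Phi$ is a transverse base change of $\Delta_q$ followed by a smooth morphism.

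\emph{Step 1: $\bRib$ as a stack of extensions.} By \eqref{eq:layers}, a perfect family on $R$ is an extension of a flat family $\Fc$ on $X$ by $\Fc\omega$. Conversely, such an extension $\widetilde\Fc$ of $\Oc_X$-modules is an $\Oc_R$-module through $\widetilde\Fc\omega\to\Fc\omega\subset\widetilde\Fc$. It is perfect. Indeed, locally $\Oc_R=\Oc_X[\epsilon]$, and $\ker\epsilon=\operatorname{im}\epsilon$ on each fibre $\widetilde\Fc_s$. So $\Tor^R_{>0}(\widetilde\Fc_s,\Oc_X)=0$, and $\Tor_2^R(\widetilde\Fc_s,\kappa)=\Tor_2^X(\Fc_s,\kappa)=0$ for each residue field $\kappa$. Under this equivalence, splittings of the extension are the isomorphisms $\pi^*\Fc\to\widetilde\Fc$ which are the identity on $X$.

\emph{Step 2: two fibre products.} For $\Fc_1,\Fc_2$ strongly generated by $\Lc$, Serre duality gives
\begin{align*}
\sN(\Fc_1,\Fc_2)&:=\Ext^1(\Fc_1,\Kc_{\Fc_2}\omega)=\Hom(\Kc_{\Fc_2},\Fc_1)^\vee\ ,\\
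\sB(\Fc_1,\Fc_2)&:=\Ext^1(\Fc_1,\Pc_{\Fc_2}\omega)=\Hom(\Pc_{\Fc_2},\Fc_1)^\vee\ .
\end{align*}
We have $\Hom(\Fc_1,\Kc_{\Fc_2}\omega)\subset\Hom(\Fc_1,\Pc_{\Fc_2}\omega)=0$. So these spaces form vector bundles, and the extensions they classify have no automorphisms. Define vector bundles
\[
\sN=\sN(\Ec,\Ec)\oplus\sN(\Gc,\Gc)\ \text{ on }\Cs\ ,\qquad\sN'=\ker\big(\sN(\Fc,\Fc)\twoheadrightarrow\sN(\Gc,\Ec)\big)\ \text{ on }\Cs'\ ,
\]
and define $\sB,\sB'$ in the same way. A point of $\sN'$ is an extension of $\Fc$ by $\Kc_\Fc\omega$ with a (necessarily unique) subextension of $\Gc$ by $\Kc_\Gc\omega$. Taking graded pieces gives $\gr\colon\sN'\to\sN$, and likewise $\gr\colon\sB'\to\sB$.

By Step 1, pushout along the evaluation maps defines morphisms $\sB\to\Ds$ and $\sB'\to\Ds'$, equal to $\pi^*$ on the zero sections. Giving a splitting of the pushout amounts to giving its preimage, which is a reduction to an extension by $\Kc\omega$. This holds with subextensions too. Therefore
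\begin{equation}\label{eq:NB}
\sN=\Cs\times_\Ds\sB\ ,\qquad\sN'=\Cs'\times_{\Ds'}\sB'\ ,
\end{equation}
compatibly with $\gr$. The second projections are the maps $\mu$ induced by $\Kc\subset\Pc$. Over the zero sections, \eqref{eq:NB} sends a Higgs field to its image under the connecting map $\Hom(\Fc,\Fc\omega)\to\Ext^1(\Fc,\Kc_\Fc\omega)$. This is the usual identification of Higgs fields with covectors.

\emph{Step 3: the conormal bundle.} The tangent space of $\sY'$ is $\Hom(\Kc_\Fc,\Fc)$, and $\gf=\Hom(\Pc_\Fc,\Fc)$ maps to it by restriction. The tangent space $T\sV$ consists of the maps sending $\Kc_\Gc$ into $\Gc$. As $\Ext^1(\Kc_\Ec,\Gc)=0$, it equals $\Hom(\Kc_\Ec,\Fc)+\Hom(\Kc_\Fc,\Gc)$, and it maps onto $T(\sQ_\alpha\times\sQ_\beta)$ with kernel $\Hom(\Kc_\Ec,\Gc)$. The same formulas with $\Pc$ in place of $\Kc$ describe $\pfr$ and $\nf$. By naturality of Serre duality, $\mu$ is the moment map, $\sN'$ and $\sB'$ are the annihilators of $\Hom(\Kc_\Ec,\Gc)$ and $\nf$, and $\gr$ is restriction of linear forms to $T\sV$ and to $\pfr$.

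Put $\Cs^\natural=[\sY/\sG]=\Cs\times_{B\sH}B\sP$, and let $\sB^\natural$ be the vector bundle on it with fibre $\nf^\perp\subset\gf^\vee$. The morphism $\Cs'\to\Cs^\natural$ is smooth by the surjectivity just noted, and it pulls $\sB^\natural$ back to $\sB'$. We have $T\sY=(\gf\oplus T(\sQ_\alpha\times\sQ_\beta))/\pfr$ and $T\sW=(\gf\oplus T\sV)/\pfr$. So a covector on $\sY$ is a pair $(\xi,a)$ with $\xi\in\sN$, $a\in\nf^\perp$ and $\mu(\xi)=\gr(a)$. It forms a point of $\sZ$ with a covector $\xi'$ on $\sY'$ exactly when
\[
\xi'\in\sN'\ ,\qquad\xi=\gr(\xi')\ ,\qquad a=\mu(\xi')\ .
\]
Thus $[\sZ/\sG]=\sN'$ and $[T^*\sY/\sG]=\sN\times_\sB\sB^\natural$. By \eqref{eq:NB}, $\Phi$ is the composite
\[
\Cs'\times_{\Ds'}\sB'\xrightarrow{\ \delta\ }\Cs'\times_\Ds\sB'\xrightarrow{\ h\ }\Cs\times_\Ds\sB^\natural\ .
\]

\emph{Step 4: conclusion.} The morphism $h$ is smooth of relative dimension $\dim\nf-2\langle\alpha,\beta\rangle$, so all three stacks are smooth. The relative dimension of $\Phi$ is
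\[
\dim\sY'-\dim\sY=\dim\nf-\langle\alpha,\beta\rangle-\langle\beta,\alpha\rangle\ .
\]
Hence $\delta$ has relative dimension $\langle\alpha,\beta\rangle-\langle\beta,\alpha\rangle$. By Lemma~\ref{lem:smooth}, it is a transverse base change of $\Delta_q$.

The stack $[T^*_\sG\sY/\sG]$ is the locus $a=0$, namely $\Cs\times_\Ds\Cs^\natural$. Its successive preimages under $h$ and $\delta$ are $\Cs'\times_\Ds\Cs'$ and $\Cs'\times_{\Ds'}\Cs'=p^{-1}(\bHiggs_{\alpha+\beta}^{>\Lc'})$. On the first, $\iota h$ is induced by $\sigma_q$. On the second, $\Psi$ is $p$. By (G1) and (G2), $\Phi^!\iota^*=\Delta_q^!\,h^*\iota^*$ is the restriction of $q^\sharp$. This proves the first assertion. The second follows because $q^\sharp$ and $p_*$ commute with restriction to open substacks.
\end{proof}

This completes the proof of Theorem~\ref{thm:intro}.

\section{Admissible supports}\label{sec:support}

In \cite[Section~3.1]{SS}, a stack is called \emph{admissible} if the codimensions of the complements of its open substacks of finite type tend to infinity. The subgroup $A^0\subset A$ consists of the classes pushed forward from admissible closed substacks.

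\begin{proposition}\label{prop:support}
Let $X=\PP^1_{\mathbb C}$, and let $A$ be Chow groups or Borel-Moore homology. Then $\bigoplus_\alpha A^0(\bHiggs_\alpha)$ is not closed under the product.
\end{proposition}

\begin{proof}
Take $\alpha=(1,-1)$ and $\beta=(1,1)$. Let $x,y$ be the fundamental classes of the zero sections $\bCoh_\alpha,\bCoh_\beta$, each of dimension $-1$. They lie in $A^0$: the sheaves with torsion of length at least $a$ form a closed substack of codimension $a$, whose complement is of finite type. The class $q^\sharp[\bCoh_\alpha\times\bCoh_\beta]$ has dimension $-4$ and lives on $\Ws=q^{-1}(\bCoh_\alpha\times\bCoh_\beta)$.

The open substack $\Us\subset\bHiggs_{(2,0)}$ of Higgs bundles is the locally finite union of the strata $\Us_n$, $n\geq0$, on which $\Fc\simeq\Oc(n)\oplus\Oc(-n)$. We have $\Us_0=B\GL_2$. For $n\geq1$, the stratum $\Us_n$ is the quotient of the space $H^0(\Oc(2n-2))$ of Higgs fields by a group of dimension $2n+3$. So every $\Us_n$ has dimension $-4$, and its closure is an irreducible component of $\Us$.

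There is no point of $\Ws$ over $\Us_0$. For $n\geq1$, a point of $\Ws$ over $\Us_n$ consists of a subsheaf $\Oc(1)\subset\Oc(n)$, given by $s\in\PP H^0(\Oc(n-1))$, and a Higgs field divisible by $s$. These pairs form an irreducible variety of dimension $2n-1$, which maps onto $H^0(\Oc(2n-2))$. Hence over $\Us$ the stack $\Ws$ has the expected dimension $-4$, with one component dominating each $\Us_n$, $n\geq1$. Proper components of an intersection have positive multiplicity \cite[Proposition~7.1]{Fu}, so
\[
(x*y)|_\Us=\sum_{n\geq1}c_n\,[\overline{\Us_n}]\ ,\qquad c_n>0\ .
\]
A closed substack supporting $x*y$ therefore contains all the $\Us_n$ with $n\geq1$, and their closures are among its irreducible components. An open substack of finite type meets only finitely many of them. So this closed substack is not admissible.
\end{proof}

\begin{thebibliography}{DHS}

\bibitem[Ca]{Ca} D.~Calaque, \emph{Shifted cotangent stacks are shifted symplectic}, Ann. Fac. Sci. Toulouse Math. \textbf{28} (2019).

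\bibitem[DHS]{DHS} B.~Davison, L.~Hennecart and S.~Schlegel Mejia, \emph{BPS Lie algebras for totally negative 2-Calabi-Yau categories and nonabelian Hodge theory for stacks}, arXiv:2212.07668.

\bibitem[De]{De} F.~D\'eglise, \emph{Bivariant theories in motivic stable homotopy}, Doc. Math. \textbf{23} (2018).

\bibitem[Fu]{Fu} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[GHS]{GHS} O.~Garc\'ia-Prada, J.~Heinloth and A.~Schmitt, \emph{On the motives of moduli of chains and Higgs bundles}, J. Eur. Math. Soc. \textbf{16} (2014).

\bibitem[GK]{GK} J.~L.~Gonz\'alez and K.~Karu, \emph{Bivariant algebraic cobordism}, Algebra Number Theory \textbf{9} (2015); arXiv:1301.4210.

\bibitem[HM]{HM} J.~Heller and J.~Malag\'on-L\'opez, \emph{Equivariant algebraic cobordism}, J. Reine Angew. Math. \textbf{684} (2013).

\bibitem[KV]{KV} M.~Kapranov and E.~Vasserot, \emph{The cohomological Hall algebra of a surface and factorization cohomology}, J. Eur. Math. Soc. \textbf{25} (2023); arXiv:1901.07641.

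\bibitem[Kh]{Kh} A.~A.~Khan, \emph{Intersection theory on derived stacks}, arXiv:1909.01332.

\bibitem[KP]{KP} Y.-H.~Kiem and H.~Park, \emph{Virtual intersection theories}, Adv. Math. \textbf{388} (2021); arXiv:1908.03340.

\bibitem[LM]{LM} M.~Levine and F.~Morel, \emph{Algebraic cobordism}, Springer, 2007.

\bibitem[Mi]{Mi} A.~Minets, \emph{Cohomological Hall algebras for Higgs torsion sheaves, moduli of triples and sheaves on surfaces}, Selecta Math. \textbf{26} (2020); arXiv:1801.01429.

\bibitem[PS]{PS} M.~Porta and F.~Sala, \emph{Two-dimensional categorified Hall algebras}, J. Eur. Math. Soc. \textbf{25} (2023); arXiv:1903.07253.

\bibitem[SS]{SS} F.~Sala and O.~Schiffmann, \emph{Cohomological Hall algebra of Higgs sheaves on a curve}, Algebr. Geom. \textbf{7} (2020); arXiv:1801.03482. References are to the arXiv text.

\bibitem[SV]{SV} O.~Schiffmann and E.~Vasserot, \emph{Cherednik algebras, W-algebras and the equivariant cohomology of the moduli space of instantons on $\mathbb{A}^2$}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{118} (2013).

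\bibitem[Si]{Si} C.~Simpson, \emph{The Hodge filtration on nonabelian cohomology}, in: Algebraic geometry, Santa Cruz 1995, Proc. Sympos. Pure Math. \textbf{62}, Part 2, Amer. Math. Soc., 1997.

\bibitem[YZ]{YZ} Y.~Yang and G.~Zhao, \emph{The cohomological Hall algebra of a preprojective algebra}, Proc. Lond. Math. Soc. \textbf{116} (2018).

\end{thebibliography}

\end{document}
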